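# An elementary proof of the Gupta–Shafikov theorem on rational and polynomial density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Shafikov characterized, in terms of totally real and Lagrangian embeddings, the compact manifolds $M$ for which $C^k(M)$ has $n$ smooth polynomial or rational generators. We give a short, self-contained proof. All approximants come from one lemma on high powers of a kernel, as in Landau's proof of the Weierstrass theorem. We use no polynomial or rational hulls, no $\bar\partial$-equation, no Oka–Weil theorem and no $h$-principle.

## 1. Introduction

Let $M$ be a compact smooth manifold without boundary, of dimension $m\ge1$. For a smooth map $F:M\to\mathbb C^n$, let $\mathbb C[F]$ be the algebra of polynomials in the components of $F$, and put
$$\mathcal R(F)=\{p/q:\ p,q\in\mathbb C[F],\ q\text{ has no zero on }M\}.$$
The space $C^k(M)$ of complex-valued $C^k$ functions has *$n$-polynomial density* if $\mathbb C[F]$ is dense in it for some such $F$. It has *$n$-rational density* if $\mathcal R(F)$ is dense in it for some such $F$.

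The map $F$ is *totally real at $x$* if the complex-linear extension $dF_x:T_xM\otimes\mathbb C\to\mathbb C^n$ is injective. It is *isotropic* if $F^*\omega_{\rm st}=0$, where $\omega_{\rm st}=\sum dx_j\wedge dy_j$. An isotropic embedding with $n=m$ is *Lagrangian*.

**Theorem** (Gupta–Shafikov [GS, Theorem 1.1]). *Let $k\ge1$.*

1. *For $n>m$, the following are equivalent: $C^k(M)$ has $n$-polynomial density; $C^k(M)$ has $n$-rational density; $M$ has a smooth totally real embedding in $\mathbb C^n$.*
2. *$C^k(M)$ has $m$-rational density if and only if $M$ has a smooth Lagrangian embedding in $(\mathbb C^m,\omega_{\rm st})$.*

For $k=0$ the embeddings still give density, but the converses fail, as [GS] points out.

### Previous proofs

The simplest complete proof I know is that of [GS]. It is a reduction to the following substantial results.

* **Generic polynomial convexity.** For $m<n$, a totally real embedding can be perturbed to have polynomially convex image. This is due to Løw and Wold [LW], after Forstnerič–Rosay [FR] and Forstnerič [F]. Arosio and Wold [AW] later proved a smooth, relative version. Their proof uses stability theorems for hulls, induction on the dimension of cubes, Jensen measures, and approximation by automorphisms of $\mathbb C^n$.
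* **The Duval–Sibony theorem** [DS]. A compact totally real submanifold is rationally convex if and only if it is isotropic for some Kähler form. The proof uses Hörmander's $L^2$ estimates.
* **Passage from convexity to density.** This uses the Range–Siu theorem [RS], the Oka–Weil theorems, and Nemirovski's criterion [N] for rational convexity.

Related to part (2) are results on approximating functions on a Bohr–Sommerfeld Lagrangian by holomorphic sections of powers of a line bundle. See Vérine [V], Tiba [T], and Solomon–Yavetz [SY, Theorem 1.4], whose proof uses Hörmander's estimates. Tiba recovers one direction of the Duval–Sibony theorem in this setting.

### What is new

The contribution is a proof that uses none of these results. Beyond calculus and linear algebra, it needs only partitions of unity, smoothing, tubular neighbourhoods, flows of vector fields, and de Rham's theorem in degree one. There are three steps.

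* For $n>m$, polynomial convexity is replaced by one inequality for a kernel on $M\times M$. The inequality is evidently stable under perturbation. It spreads from the diagonal to all of $M\times M$ in finitely many steps (§3).
* On an isotropic submanifold, every smooth function is a limit of quotients of two explicit integrals (§4).
* Conversely, a single rational approximation of $\bar z$ gives an explicit symplectic form vanishing on $M$. The form need only tame the complex structure, so the error can be removed by a cutoff (§5).

Several ideas are borrowed. Powers of a kernel go back to Landau [L], and complex Gaussians on totally real manifolds to Baouendi–Treves [BT]. Pushing small pieces of $M$ into complex hypersurfaces comes from [LW, AW]. Superposing Gaussian states along an isotropic submanifold is familiar from [BPU, AGM], and §4 is an elementary flat version of that idea. Section 5 uses logarithmic potentials in the spirit of [DS], Gromov's taming condition [G], and Moser's method [Mo], which [GS] also uses.

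**Notation.** Let $\rho(x,y)$ be the Euclidean distance between $x,y\in M$ in a fixed smooth embedding of $M$. Different embeddings give comparable distances, as do charts on their compact subsets. The letters $c,C$ denote positive constants that may change from line to line. We have
$$|f(x)-f(y)|\le C\|f\|_{C^1}\,\rho(x,y).\tag{1}$$
Convergence in $C^\infty$ means locally uniform convergence of all derivatives.

## 2. Powers of a kernel

**Lemma 1.** *Let $U\subset M$ be open, and let $K\in C^\infty(M\times M)$ satisfy*
$$|K-1|\le C\rho^2,\qquad |K|\le1-c\rho^2\qquad\text{on }U\times U.\tag{2}$$
*For every $f\in C_c^\infty(U)$ there is a finite complex measure $\mu_f$ on $M$ such that*
$$I_N(x):=N^{m/2}\int K(x,y)^N\,d\mu_f(y)\longrightarrow f(x)\quad\text{in }C^\infty(U)\text{ as }N\to\infty .$$

*Proof.* By a partition of unity, we may assume that $f$ is supported in a coordinate ball $V\Subset U$ so small that $|K-1|<1/2$ on $\overline V\times\overline V$. There $K=e^{-\Phi}$, where $\Phi$ is smooth and, in the coordinates,
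$$c|y-x|^2\le\operatorname{Re}\Phi\le|\Phi|\le C|y-x|^2 .$$
Taylor's formula gives $\Phi(x,y)=(y-x)^T\Gamma(x,y)(y-x)$, with $\Gamma$ a smooth complex symmetric matrix on $\overline V\times\overline V$. The matrix $\operatorname{Re}\Gamma(x,x)$ is positive definite. The Gaussian integral
$$J(x)=\int_{\mathbb R^m}e^{-t^T\Gamma(x,x)t}\,dt$$
is therefore smooth, and it has no zeros since $J(x)^2\det\Gamma(x,x)=\pi^m$. Put $g=f/J$ and $d\mu_f=g(y)\,dy$.

For $x\in V$, the substitution $y=x+t/\sqrt N$ gives
$$I_N(x)=\int_{\mathbb R^m}e^{-t^T\Gamma(x,\,x+t/\sqrt N)\,t}\;g\big(x+t/\sqrt N\big)\,dt,$$
where the integrand is zero if $x+t/\sqrt N\notin V$. The $x$-derivatives of order $j$ of the integrand are bounded by $C_j(1+|t|^2)^je^{-c|t|^2}$, independently of $N$. For fixed $t$, the integrand tends to $e^{-t^T\Gamma(x,x)t}g(x)$ in $C^\infty(V)$. By dominated convergence, $I_N\to Jg=f$ in $C^\infty(V)$.

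For $x$ in a compact subset of $U\setminus\operatorname{supp}f$ and $y\in\operatorname{supp}f$, we have $|K(x,y)|\le\kappa<1$. There the derivatives of order $j$ of $I_N$ are $O(N^{j+m/2}\kappa^{N-j})$ and tend to zero. The open sets $V$ and $U\setminus\operatorname{supp}f$ cover $U$. ∎

## 3. Totally real embeddings give polynomial density

Let $F:M\to\mathbb C^r$ be any smooth map. An *$F$-kernel* is a finite sum, in multi-index notation,
$$K(x,y)=1+\sum_{|\alpha|\ge2}a_\alpha(y)\,\big(F(x)-F(y)\big)^\alpha,\qquad a_\alpha\in C^\infty(M).\tag{3}$$
Products of $F$-kernels are $F$-kernels. By (1), every $F$-kernel satisfies $|K-1|\le C\rho^2$.

We say that $F$ **peaks on** a compact set $E\subset M\times M$ if some $F$-kernel satisfies $|K|\le1-c\rho^2$ on a neighbourhood of $E$, for some $c>0$.

**Lemma 2.** *Let $S,A,B,W\subset M$ and $E\subset M\times M$ be compact.*

(a) *If $F$ is totally real at each point of $S$, then $F$ peaks on $\{(s,s):s\in S\}$.*

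(b) *If $F$ peaks on $E$, then $E$ has a compact neighbourhood on which all maps sufficiently $C^1$-close to $F$ peak.*

(c) *If $F$ peaks on $E$, and some $h\in\mathbb C[F]$ equals $0$ on $A$ and $1$ on $B$, then $F$ peaks on $E\cup(A\times B)\cup(B\times A)$.*

(d) *If $F$ peaks on $W\times W$, then every $f\in C^\infty(M)$ is, on a neighbourhood of $W$, a $C^\infty$ limit of elements of $\mathbb C[F]$.*

*Proof.* (a) For $s\in S$, choose a chart $\tau$ near $s$. By total reality there is a complex-linear map $\ell:\mathbb C^r\to\mathbb C^m$ with $\ell\circ dF_s=d\tau_s$. Then
$$\ell\big(F(x)-F(y)\big)=\tau(x)-\tau(y)+o\big(\rho(x,y)\big)\quad\text{as }x,y\to s.$$
Since $\tau$ is real, the quadratic form $q_s=\ell_1^2+\dots+\ell_m^2$ satisfies $\operatorname{Re}q_s(F(x)-F(y))\ge c\rho^2$ for $x,y$ in an open neighbourhood $V_s$ of $s$. Choose finitely many nonnegative functions $\chi_s\in C_c^\infty(V_s)$ with sum $1$ near $S$, and put
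$$Q(x,y)=\sum_s\chi_s(y)\,q_s\big(F(x)-F(y)\big).$$
Near $\{(s,s):s\in S\}$ we have $\operatorname{Re}Q\ge c\rho^2$, and hence $|1-Q|^2\le1-2c\rho^2+C\rho^4$. Take $K=1-Q$.

(b) Let $K$ be a kernel showing that $F$ peaks on $E$. Replace $F$ by $G$ in (3), keeping the coefficients. By (1), the resulting $G$-kernel satisfies
$$|K_G-K|\le C\|G-F\|_{C^1}\,\rho^2\qquad\text{when }\|G-F\|_{C^1}\le1 .$$
For $G$ close to $F$, we get $|K_G|\le1-\frac c2\rho^2$ wherever $|K|\le1-c\rho^2$.

(c) Write $h=P\circ F$. Expanding the polynomial $P$ about $F(y)$ shows that
$$H(x,y)=1-\big(h(x)-h(y)\big)^2$$
is an $F$-kernel. In particular $|H|\le e^{C\rho^2}$. Let $K$ be as in (b), and choose an integer $N\ge C/c$. Near $E$,
$$|K^{N+1}H|\le|K|\,e^{(C-Nc)\rho^2}\le1-c\rho^2 .$$
The kernel $K^{N+1}H$ vanishes on $(A\times B)\cup(B\times A)$. After decreasing $c$, it therefore satisfies the same bound near that set too.

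(d) Some $F$-kernel satisfies (2) for an open set $U\supset W$. Multiply $f$ by a cutoff function supported in $U$ and equal to $1$ near $W$, and apply Lemma 1. Since $K(x,y)^N$ is a polynomial in $F(x)$ with coefficients smooth in $y$, each $I_N$ belongs to $\mathbb C[F]$. ∎

The next lemma supplies the functions $h$ needed in (c). It is the only place where $n>m$ is used.

**Lemma 3.** *Let $n>m$, let $F:M\to\mathbb C^n$ be a totally real embedding, and let $a\ne b$ be points of $M$. There are compact neighbourhoods $A$ of $a$ and $B$ of $b$ with the following property. Every smooth $G$ sufficiently $C^1$-close to $F$ is a $C^\infty$ limit of maps $\widetilde G$ for which some $h\in\mathbb C[\widetilde G]$ equals $0$ on $A$ and $1$ on $B$.*

*Proof.* The complex spans of $dF(T_aM)$, of $dF(T_bM)$, and of $F(a)-F(b)$ are three proper subspaces of $\mathbb C^n$. After a complex-linear change of coordinates, the last basis vector lies in none of them. Write maps into $\mathbb C^{n-1}\times\mathbb C$ as $G=(G',G_n)$. Then $F'$ is totally real at $a$ and $b$, and $F'(a)\ne F'(b)$.

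Some affine function of $F'$ equals $0$ at $a$ and $1$ at $b$. By Lemma 2(a) and (c), $F'$ peaks on $\{a,b\}\times\{a,b\}$. By Lemma 2(b), there is a compact neighbourhood $W$ of $\{a,b\}$ such that $G'$ peaks on $W\times W$ for all $G$ sufficiently $C^1$-close to $F$.

Choose disjoint compact neighbourhoods $A,B$ of $a,b$ in the interior of $W$. Choose a smooth function $e$ equal to $0$ on $A$ and $1$ on $B$, and a smooth function $\chi$ supported in $W$ and equal to $1$ on $A\cup B$.

Given $G$ as above, Lemma 2(d) provides $p_N\in\mathbb C[G']$ with $p_N\to G_n-e$ in $C^\infty$ near $W$. The maps
$$\widetilde G=\big(G',\ G_n+\chi\,(p_N+e-G_n)\big)$$
tend to $G$ in $C^\infty(M)$. The function $h=\widetilde G_n-p_N$ belongs to $\mathbb C[\widetilde G]$ and equals $e$ on $A\cup B$. ∎

**Proposition 4.** *If $n>m$, every totally real embedding $F:M\to\mathbb C^n$ is a $C^\infty$ limit of maps $G$ for which $\mathbb C[G]$ is dense in $C^\infty(M)$.*

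*Proof.* By Lemma 2(a) and (b), all maps $C^1$-close to $F$ peak on a fixed compact neighbourhood $E_0$ of the diagonal. Cover the complement of the interior of $E_0$ by finitely many products $A_j\times B_j$, $1\le j\le s$, given by Lemma 3. Put $E_j=E_{j-1}\cup(A_j\times B_j)$, so that $E_s=M\times M$.

Let $\mathcal U$ be a $C^1$-open neighbourhood of $F$ that is small enough for these finitely many choices. Give $\mathcal U$ the $C^\infty$ topology, and set
$$\mathcal P_j=\{G\in\mathcal U: G\text{ peaks on }E_j\},$$
$$\mathcal D_j=\{G\in\mathcal U:\text{ some }h\in\mathbb C[G]\text{ equals }0\text{ on }A_j\text{ and }1\text{ on }B_j\}.$$
Each $\mathcal P_j$ is open by Lemma 2(b), and each $\mathcal D_j$ is dense by Lemma 3. We have $\mathcal P_0=\mathcal U$, and Lemma 2(c) gives
$$\mathcal P_j\supset\mathcal P_{j-1}\cap\mathcal D_j .$$
The intersection of an open dense set with a dense set is dense. By induction, $\mathcal P_s$ is dense in $\mathcal U$. For $G\in\mathcal P_s$, apply Lemma 2(d) with $W=M$. ∎

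## 4. Isotropic embeddings give rational density

Write $z\cdot\zeta=\sum z_j\zeta_j$ and $\lambda=\operatorname{Im}(\bar z\cdot dz)$. Then $\omega_{\rm st}(u,v)=\operatorname{Im}(\bar u\cdot v)$ and $d\lambda=2\omega_{\rm st}$. For differential forms, restriction to a submanifold means pullback.

**Proposition 5.** *If $F:M\to\mathbb C^n$ is an isotropic embedding, then $\mathcal R(F)$ is dense in $C^\infty(M)$.*

*Proof.* Identify $M$ with $F(M)$ and take $\rho=|x-y|$. By Taylor's formula and compactness, there is $C_0>0$ with
$$\operatorname{dist}(x-y,\,T_yM)\le C_0|x-y|^2\qquad(x,y\in M).\tag{4}$$

The form $\lambda|_M$ is closed, and $2\pi H^1(M;\mathbb Q)$ is dense in the finite-dimensional space $H^1(M;\mathbb R)$. So there are a closed real $1$-form $\beta$ on $M$ with $|\beta|\le1/(4C_0)$ and an integer $D\ge1$ such that all periods of $D(\lambda|_M+\beta)$ lie in $2\pi\mathbb Z$.

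Let $v$ be the tangent vector field dual to $\beta$. Thus $\beta=\operatorname{Re}(\bar v\cdot dz)$ on $M$, and $|v|\le1/(4C_0)$. By isotropy, $\operatorname{Im}(\bar v\cdot dz)=0$ on $M$. Setting $\xi(y)=\bar y+i\,\overline{v(y)}$, we obtain
$$\xi\cdot dz=\tfrac12\,d|z|^2+i(\lambda+\beta)\quad\text{on }M.$$
By the condition on periods, integrating and exponentiating gives a smooth function $w:M\to\mathbb C\setminus\{0\}$ with
$$dw/w=D\,\xi\cdot dz,\qquad |w(x)|=e^{D|x|^2/2}.$$
Define
$$K(x,y)=\frac{w(y)}{w(x)}\,e^{D\,\xi(y)\cdot(x-y)}.$$

We check (2) on $M\times M$. We have $K(y,y)=1$, and $d_xK=DK\,(\xi(y)-\xi(x))\cdot dx$ vanishes at $x=y$. Hence $|K-1|\le C\rho^2$. Next,
$$\frac1D\log|K(x,y)|=-\frac12|x-y|^2-\omega_{\rm st}\big(v(y),x-y\big)\le-\frac14|x-y|^2 .$$
The inequality follows from (4), because $\omega_{\rm st}(v(y),\cdot)$ vanishes on $T_yM$ and has norm at most $1/(4C_0)$. Since $\rho$ is bounded, $|K|\le1-c\rho^2$.

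For $f\in C^\infty(M)$, take $\mu_f$ from Lemma 1 with $U=M$. The functions
$$P_{N,f}(z)=N^{m/2}\int w(y)^N e^{ND\,\xi(y)\cdot(z-y)}\,d\mu_f(y)$$
are entire on $\mathbb C^n$, and $w^{-N}P_{N,f}\to f$ in $C^\infty(M)$. In particular $w^{-N}P_{N,1}\to1$. So $P_{N,1}$ has no zero on $M$ for large $N$, and
$$P_{N,f}/P_{N,1}\longrightarrow f\quad\text{in }C^\infty(M).$$
Finally, replace the numerator and denominator by Taylor polynomials of sufficiently high degree. ∎

## 5. Rational density gives the embeddings

**Proposition 6.** *Let $F:M\to\mathbb C^n$ be smooth, and suppose that every smooth function on $M$ is a $C^1$ limit of elements of $\mathcal R(F)$. Then $F$ is a totally real embedding, and $\Psi\circ F$ is isotropic for some diffeomorphism $\Psi$ of $\mathbb C^n$.*

*Proof.* If $F(x)=F(y)$, then $f(x)=f(y)$ for all $f\in\mathcal R(F)$, hence for all smooth $f$. So $x=y$. If $u\in T_xM\otimes\mathbb C$ and $dF(u)=0$, the chain rule gives $df(u)=0$ for all $f\in\mathcal R(F)$, hence for all smooth $f$. So $u=0$. Thus $F$ is a totally real embedding, and we identify $M$ with $F(M)$.

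*Extending small forms.* Fix a tubular retraction $\pi$ onto $M$, and a cutoff function $\chi$ compactly supported in its domain and equal to $1$ near $M$. Every real $1$-form $\alpha$ on $M$ extends to $\mathbb C^n$ as $\widetilde\alpha=\chi\,\pi^*\alpha$. Since $d\widetilde\alpha=d\chi\wedge\pi^*\alpha+\chi\,\pi^*d\alpha$, there is $\delta>0$ such that
$$\|\alpha\|:=\sup|\alpha|+\sup|d\alpha|<\delta\quad\Longrightarrow\quad|d\widetilde\alpha(u,iu)|\le|u|^2\ \text{ for all }u\in T\mathbb C^n.\tag{5}$$

*Approximating $\bar z$.* For a smooth map $R:M\to\mathbb C^n$, the forms $R^*\lambda$ and $d(R^*\lambda)=R^*d\lambda$ involve only $R$ and its first derivatives. For $R=\bar z$ we have $R^*\lambda=-\lambda|_M$. Approximating $\bar z$ in $C^1(M)$, we therefore find a rational map $R=p/q$ with
$$\|(\lambda+R^*\lambda)|_M\|<\delta.\tag{6}$$
Here $p=(p_1,\dots,p_n)$ and $q$ are holomorphic polynomials, and $q$ has no zero on $M$. Let $\nu\geq1$ be an integer bounding their degrees.

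*A symplectic form vanishing on $M$.* For real functions put $d^c\phi=\operatorname{Im}\partial\phi$. Then $dd^c\phi=i\partial\bar\partial\phi$, and $d^c|R|^2=R^*\lambda$ near $M$. For $\varepsilon>0$ define on $\mathbb C^n$
$$\phi=\varepsilon^{-1}\log\sigma,\qquad \sigma=|q|^2+\varepsilon|p|^2+\varepsilon^2(1+|z|^2)^\nu .$$
The function $\sigma$ is positive and is a sum of squared moduli of holomorphic polynomials. By the Cauchy–Schwarz inequality, $\phi$ is plurisubharmonic: $dd^c\phi(u,iu)\ge0$. Also $d\phi$ is bounded, because $\sigma$ is a real polynomial of degree $2\nu$ and $\sigma\ge\varepsilon^2(1+|z|^2)^\nu$.

Near $M$ we have $\phi=\varepsilon^{-1}\log|q|^2+\psi_\varepsilon$, where $dd^c\log|q|^2=0$ and
$$\psi_\varepsilon=\varepsilon^{-1}\log\Big(1+\varepsilon|R|^2+\varepsilon^2\,\frac{(1+|z|^2)^\nu}{|q|^2}\Big)\longrightarrow|R|^2\quad\text{in }C^\infty\text{ as }\varepsilon\to0.$$
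By (6), we can fix $\varepsilon$ so small that $\alpha=(\lambda+d^c\psi_\varepsilon)|_M$ satisfies $\|\alpha\|<\delta$. Put
$$\eta=d^c\phi-\widetilde\alpha,\qquad \omega_t=d\lambda+(1-t)\,d\eta\quad(0\le t\le1).$$
The form $\eta$ is bounded on $\mathbb C^n$. We have $\omega_1=2\omega_{\rm st}$ and
$$\omega_0|_M=(d\lambda+dd^c\psi_\varepsilon)|_M-d\alpha=0 .$$
By (5) and the plurisubharmonicity of $\phi$,
$$\omega_t(u,iu)\ge2|u|^2-|u|^2=|u|^2.\tag{7}$$

*Moser's method.* By (7), each $\omega_t$ is nondegenerate. So the equation $\omega_t(X_t,\cdot)=\eta$ defines a smooth time-dependent vector field $X_t$. Again by (7), $|X_t|^2\le\eta(iX_t)$, so $|X_t|\le\sup|\eta|$. Its flow $\Psi_t$ therefore exists on all of $\mathbb C^n$ for $0\le t\le1$. Cartan's formula gives
$$\frac d{dt}\Psi_t^*\omega_t=\Psi_t^*\big(d(\omega_t(X_t,\cdot))-d\eta\big)=0.$$
Hence $2\Psi_1^*\omega_{\rm st}=\omega_0$, which vanishes on $M$. Take $\Psi=\Psi_1$. ∎

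## 6. Proof of the theorem

Smooth functions are dense in $C^k(M)$. So a family that is dense in $C^\infty(M)$ is dense in every $C^k(M)$. Conversely, if $\mathcal R(F)$ is dense in $C^k(M)$ for some $k\ge1$, then $F$ satisfies the hypothesis of Proposition 6.

**(1)** Let $n>m$. A totally real embedding gives $n$-polynomial density by Proposition 4. Polynomial density implies rational density because $\mathbb C[F]\subset\mathcal R(F)$. Rational density gives a totally real embedding by Proposition 6.

**(2)** Let $n=m$. A Lagrangian embedding gives $m$-rational density by Proposition 5. Conversely, $m$-rational density gives an isotropic embedding in $\mathbb C^m$ by Proposition 6, and such an embedding is Lagrangian. ∎

## References

The references are given for credit and comparison. The proofs above do not depend on them.

[AGM] D. Auroux, D. Gayet, J.-P. Mohsen, *Symplectic hypersurfaces in the complement of an isotropic submanifold*, Math. Ann. 321 (2001).

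[AW] L. Arosio, E. F. Wold, *Totally real embeddings with prescribed polynomial hulls*, Indiana Univ. Math. J. 68 (2019); arXiv:1702.01002.

[BPU] D. Borthwick, T. Paul, A. Uribe, *Legendrian distributions with applications to relative Poincaré series*, Invent. Math. 122 (1995).

[BT] M. S. Baouendi, F. Treves, *A property of the functions and distributions annihilated by a locally integrable system of complex vector fields*, Ann. of Math. 113 (1981).

[DS] J. Duval, N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. 79 (1995), 487–513.

[F] F. Forstnerič, *Approximation by automorphisms on smooth submanifolds of $\mathbb C^n$*, Math. Ann. 300 (1994), 719–738.

[FR] F. Forstnerič, J.-P. Rosay, *Approximation of biholomorphic mappings by automorphisms of $\mathbb C^n$*, Invent. Math. 112 (1993), 323–349.

[G] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

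[GS] P. Gupta, R. Shafikov, *Rational and polynomial density on compact real manifolds*, Internat. J. Math. 28 (2017), 1750040; arXiv:1602.05872.

[L] E. Landau, *Über die Approximation einer stetigen Funktion durch eine ganze rationale Funktion*, Rend. Circ. Mat. Palermo 25 (1908).

[LW] E. Løw, E. F. Wold, *Polynomial convexity and totally real manifolds*, Complex Var. Elliptic Equ. 54 (2009), 265–281.

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965).

[N] S. Nemirovski, *Finite unions of balls in $\mathbb C^n$ are rationally convex*, Russian Math. Surveys 63 (2008), 381–382.

[RS] R. M. Range, Y.-T. Siu, *$C^k$ approximation by holomorphic functions and $\bar\partial$-closed forms on $C^k$ submanifolds of a complex manifold*, Math. Ann. 210 (1974), 105–122.

[SY] J. P. Solomon, B. Yavetz, *Quantization of positive Lagrangians*, arXiv:2610.20177.

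[T] Y. Tiba, *Asymptotic estimates of holomorphic sections on Bohr–Sommerfeld Lagrangian submanifolds*, arXiv:2109.01492.

[V] A. Vérine, *Bohr–Sommerfeld Lagrangian submanifolds as minima of convex functions*, arXiv:1803.07162.
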